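\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OR}{\mathrm{OR}}

\title{Optimal gaps between block sensitivity and fractional certificate complexity under composition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gilmer, Saks and Srinivasan, and independently Tal, proved that block sensitivity ($bs$) and fractional certificate complexity ($C^*$) grow at the same exponential rate when a fixed boolean function is composed with itself. We extend this to arbitrary compositions and find the optimal ratio. If $F$ is any read-once formula whose gates have at most $n$ inputs, then $C^*(F)=O(n^{3/4})\,bs(F)$, regardless of the gates, the depth and the shape of the tree. If $F=f_1\circ\cdots\circ f_k$, the factor improves to $O(\sqrt n)$. Both bounds are tight up to absolute constants. We also sharpen the composition limit theorem to an asymptotic formula. For sensitivity, block sensitivity, and fractional and ordinary certificate complexity, the complexity of the $k$th iterate of $f$ is $(a+o(1))\lambda^k$, where $\lambda$ is the composition limit and $a>0$ depends on $k$ only through its parity.
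\end{abstract}

\section{Introduction}

\subsection{Measures, composition limits and gaps}

Sensitivity, block sensitivity, fractional certificate complexity and certificate complexity satisfy
\[
s(f)\le bs(f)\le C^*(f)\le C(f)\le bs(f)^2
\]
for every total boolean function $f$. The measure $C^*$, also called fractional block sensitivity, is the linear programming relaxation of both $bs$ and $C$. It agrees up to constant factors with Aaronson's randomized certificate complexity \cite{Aar08,GSS16}.

Write $f^{(k)}$ for the $k$-fold composition of $f$ with itself, and let $m^{\lim}(f)=\lim_k m(f^{(k)})^{1/k}$ be the \emph{composition limit} of a measure $m$. Gilmer, Saks and Srinivasan \cite{GSS16} proved two theorems about these limits. For $m\in\{s,C^*,C\}$ and $f$ on $n$ variables, they identified $\lambda=m^{\lim}(f)$ as an eigenvalue, through the estimates
\[
\lambda^k/2\le m(f^{(k)})\le 2nk\lambda^{k-1}.
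\]
For block sensitivity they proved that
\begin{equation}\label{eq:gss}
bs^{\lim}(f)=(C^*)^{\lim}(f).
\end{equation}
Tal \cite{Tal13} found (\ref{eq:gss}) independently, and bounded $C^*(f^{(k)})/bs(f^{(k)})$ by a quantity that depends (exponentially) on $n$ alone. This comparison is the standard way to transfer separations from $C^*$ to $bs$; see \cite{KT16} and, recently, \cite{CKMPS26}. Al-Dhalaan and Ben-David \cite{AB26} study the existence of composition limits for general measures.

By (\ref{eq:gss}), iterating one function cannot separate $bs$ from $C^*$ polynomially. A composition of two different functions can: an OR of copies of a suitable function on $n$ variables has $C^*=\Omega(\sqrt n)\,bs=\Omega(bs^{3/2})$ \cite{GSS16}. Ambainis, Pr\=usis and Vihrovs \cite{APV18} improved the constant with an example of the same form.

This raises the question of how large a gap can be built from gates of a given size, when different gates may be used at different nodes of an arbitrary tree. The arguments for (\ref{eq:gss}) do not answer it, since they rely on the geometric growth of $bs(f^{(k)})$. In an unbalanced tree block sensitivity may grow very slowly, and a small loss can occur at each of an unbounded number of gates. Nor is it enough to examine one input at a time. The $k$-fold composition of the edge set of a triangle has packing number $1$ and fractional packing number $(3/2)^k$.

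\subsection{The contributions of this paper}

We answer the question up to a constant factor. A subscript $z\in\{0,1\}$ on a measure means the maximum over inputs of value $z$. All implied constants are absolute.

\begin{theorem}\label{thm:main}
Every non-constant read-once formula $F$ over arbitrary gates of fan-in at most $n$ satisfies
\[
C^*_z(F)\le O(n^{3/4})\,bs_z(F)\qquad(z=0,1).
\]
For every $n$ there is such a formula with $C^*(F)\ge\Omega(n^{3/4})\,bs(F)$.
\end{theorem}

\begin{theorem}\label{thm:uniform}
If $f_1,\dots,f_k$ are non-constant functions of at most $n$ variables each, then $F=f_1\circ\cdots\circ f_k$ satisfies
\[
C^*_z(F)\le O(\sqrt n)\,bs_z(F)\qquad(z=0,1).
\]
For every $n$ there is such a composition with $C^*(F)\ge\Omega(\sqrt n)\,bs(F)$.
\end{theorem}

\begin{theorem}\label{thm:iterated}
Let $f$ be a non-constant function of $n$ variables, let $m\in\{s,bs,C^*,C\}$, and put $\lambda=m^{\lim}(f)$. Then $m(f^{(k)})/\lambda^k$ converges to a positive limit along even $k$, and also along odd $k$. For every $k$ this ratio is at most $n$. It is at least $1$ if $m\ne bs$, and at least $\Omega(n^{-1/2})$ if $m=bs$.
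\end{theorem}

The paper is arranged as follows.
\begin{itemize}
\item Section~\ref{sec:prelim} has the definitions and the recurrences that govern a composition.
\item Section~\ref{sec:iterated} proves Theorem~\ref{thm:iterated} for $s$, $C^*$ and $C$.
\item Section~\ref{sec:uniform} proves the upper bound of Theorem~\ref{thm:uniform} and deduces Theorem~\ref{thm:iterated} for $bs$.
\item Section~\ref{sec:general} proves the upper bound of Theorem~\ref{thm:main}.
\item Section~\ref{sec:examples} gives the matching examples. The one for Theorem~\ref{thm:main} is a long unbalanced chain, along which the gaps of two different gates multiply.
\end{itemize}

Two questions remain open. First, we do not decide whether $C^*(F)=O(bs(F)^{3/2})$ for every total function. Theorem~\ref{thm:uniform} proves this for all compositions $f_1\circ\cdots\circ f_k$ whose gates have $O(bs(F))$ inputs, a class that contains the $3/2$-power examples of \cite{GSS16,APV18}. Second, for the iterates of a single function we show only that the largest possible value of $C^*(f^{(k)})/bs(f^{(k)})$ lies between $\Omega(n^{1/3})$ and $O(n^{1/2})$.

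\section{Preliminaries}\label{sec:prelim}

\subsection{Packing and covering with capacities}

Let $\mc H$ be a hypergraph with nonempty edges, and let $w$ assign a positive \emph{capacity} to each vertex. Put $|w|=\sum_iw_i$. A \emph{fractional packing} is a nonnegative weighting of the edges in which the edges through each vertex $i$ have total weight at most $w_i$. A \emph{packing} is an integral one. We write $\nu^*(\mc H,w)$ and $\nu(\mc H,w)$ for their largest total weights, and omit $w$ when all capacities are $1$.

A \emph{fractional hitting set} is a $[0,1]$-valued weighting $\omega$ of the vertices that gives each edge weight at least $1$. By duality, $\nu^*(\mc H,w)$ is the minimum of $\sum_i\omega_iw_i$ over fractional hitting sets. The next bound and its proof, for unit capacities, are from \cite{AKPV}.

\begin{lemma}\label{lem:sqrt}
For integer capacities, $\nu^*(\mc H,w)\le2\sqrt{|w|\,\nu(\mc H,w)}$.
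\end{lemma}
\begin{proof}
Assume $\nu=\nu(\mc H,w)>0$ and put $k=\sqrt{|w|/\nu}\ge1$. Take a maximal packing by edges of size at most $k$. The vertices it saturates have total capacity at most $k\nu$, and they meet every edge of size at most $k$. Weight $1$ on these vertices and $1/k$ on the rest is a fractional hitting set of cost at most $k\nu+|w|/k$.
\end{proof}

We use two standard tail bounds. If $X$ is binomial, $\E X\le m$ and $0\le d\le m$, then
\[
\Pr[|X-\E X|\ge d]\le2e^{-d^2/3m},\qquad \Pr[X\ge j]\le m^j/j!\le(em/j)^j .
\]

\subsection{Complexity measures}

All functions are total. A \emph{block} of $f$ at $x$ is a set $B$ of indices with $f(x\oplus B)\ne f(x)$, where $x\oplus B$ is $x$ with the bits in $B$ flipped. Let $\mc B_x(f)$ be the hypergraph of blocks. A \emph{witness} at $x$ is a set meeting every block, and an index $i$ is \emph{sensitive} if $\{i\}$ is a block. Then $s_x(f)$ is the number of sensitive indices, $C_x(f)$ is the least size of a witness, and
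\[
bs_x(f)=\nu(\mc B_x(f)),\qquad C^*_x(f)=\nu^*(\mc B_x(f)).
\]
For each of these measures, $m_z(f)$ is the maximum of $m_x(f)$ over $x\in f^{-1}(z)$, and $m(f)=\max(m_0(f),m_1(f))$. We need Nisan's inequality \cite{Nis91} in the form
\begin{equation}\label{eq:nisan}
C^*_z(f)\le C_z(f)\le bs_z(f)\,bs_{1-z}(f).
\end{equation}

\subsection{Compositions}

A \emph{read-once formula} is a rooted tree with distinct variables at the leaves and a boolean function, or \emph{gate}, at each internal node. The \emph{uniform composition} $f_1\circ\cdots\circ f_k$ is the formula with $f_j$ at every node of level $j$, the root being at level $1$. Constant subformulas can be absorbed into their parent gates, so we assume there are none.

For $m=s$, $C^*$, $C$ respectively, let $\mc A_x(g)$ consist of the indicator of the set of sensitive indices, of all fractional hitting sets of $\mc B_x(g)$, and of the indicators of all witnesses. The following recurrences underlie the analysis in \cite{GSS16,Tal13}.

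\begin{lemma}\label{lem:rec}
Let $F=g(F_1,\dots,F_n)$, with non-constant $F_i$ on disjoint sets of variables. Then
\begin{align*}
bs_z(F)&=\max_{x\in g^{-1}(z)}\nu\big(\mc B_x(g),(bs_{x_i}(F_i))_i\big),\\
m_z(F)&=\max_{x\in g^{-1}(z)}\ \min_{\omega\in\mc A_x(g)}\sum_i\omega_i\,m_{x_i}(F_i)\qquad(m=s,C^*,C).
\end{align*}
In particular $C^*_z(F)=\max_{x\in g^{-1}(z)}\nu^*\big(\mc B_x(g),(C^*_{x_i}(F_i))_i\big)$.
\end{lemma}
\begin{proof}
Fix an input $X=(X^1,\dots,X^n)$ and let $x_i=F_i(X^i)$. A set of variables is a block at $X$ exactly when the indices $i$ for which it flips $F_i$ form a block of $g$ at $x$. So a packing at $X$ projects to a packing of $\mc B_x(g)$ with capacities $bs_{X^i}(F_i)$. Conversely, such a packing lifts, by handing out disjoint blocks of $F_i$ to the edges containing $i$. The fractional case is the same, except that each $i$ is lifted to a random block from a normalized optimal fractional packing for $F_i$.

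A variable of $F_i$ is sensitive for $F$ exactly when it is sensitive for $F_i$ and $i$ is sensitive for $g$. A set is a witness for $F$ exactly when the indices $i$ for which it contains a witness for $F_i$ form a witness for $g$. Finally, given $x$, the inputs $X^i$ can be optimized independently.
\end{proof}

For example, an OR of $T$ copies of $G$ has $m_0=T\,m_0(G)$ and $m_1=m_1(G)$ for all four measures.

\section{The growth of complexity measures under iterated composition}\label{sec:iterated}

\subsection{Analysing the recurrence}

Fix $f$ and $m\in\{s,C^*,C\}$. Define a map $\Phi$ on pairs $u=(u_0,u_1)$ of positive reals by
\[
\Phi_z(u)=\max_{x\in f^{-1}(z)}\ \min_{\omega\in\mc A_x(f)}\sum_i\omega_iu_{x_i}.
\]
It is order-preserving and homogeneous of degree one, and hence continuous. By Lemma~\ref{lem:rec},
\[
(m_0(f^{(k)}),m_1(f^{(k)}))=\Phi^k(1,1).
\]
We need two elementary facts of the kind studied in nonlinear Perron--Frobenius theory \cite{LN12}. The second allows an error term, which will be used for block sensitivity.

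\begin{lemma}\label{lem:eigen}
If $f$ is neither monotone nor antimonotone, then $\Phi(\xi)=\lambda\xi$ for some $\lambda>1$ and some $\xi$ with $\max_z\xi_z=1$ and $\min_z\xi_z\ge1/n$.
\end{lemma}

\begin{lemma}\label{lem:conv}
Let $T$ be an order-preserving homogeneous map on positive pairs, with a fixed point $\xi$. Let $(w_k)$ be bounded below by a positive pair, and suppose that
\[
T(w_k)-(\epsilon_k,\epsilon_k)\le w_{k+1}\le T(w_k),\qquad \epsilon_k\ge0,\quad \sum_k\epsilon_k<\infty .
\]
Then $(w_{2k})$ and $(w_{2k+1})$ converge.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:iterated} for $m\ne bs$]
Write $m_z=m_z(f)$. If $f$ is monotone, the minimal blocks at an input of value $z$ flip only bits equal to $z$. So $\Phi_z(u)=m_zu_z$ and $m(f^{(k)})=m(f)^k$.

If $f$ is antimonotone, then $\Phi_z(u)=m_zu_{1-z}$. So $\lambda=\sqrt{m_0m_1}$, and $m(f^{(k)})/\lambda^k$ alternates between $1$ and $m(f)/\lambda\le\sqrt n$.

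Otherwise take $\xi$ and $\lambda$ from Lemma~\ref{lem:eigen}. Since $\xi\le(1,1)\le n\xi$,
\begin{equation}\label{eq:sandwich}
\lambda^k\xi\le\Phi^k(1,1)\le n\lambda^k\xi .
\end{equation}
This shows that $\lambda=m^{\lim}(f)$ and gives the stated bounds. Convergence follows from Lemma~\ref{lem:conv} with $T=\Phi/\lambda$ and $\epsilon_k=0$.
\end{proof}

\subsection{Filling in the details}

\begin{proof}[Proof of Lemma~\ref{lem:eigen}]
The cube has an edge along which $f$ increases and an edge along which $f$ decreases. So for all bits $z$ and $a$, some input of value $z$ has a sensitive bit equal to $a$. Hence
\[
\max(u_0,u_1)\le\Phi_z(u)\le n\max(u_0,u_1).
\]
The continuous map $r\mapsto\Phi_1(1,r)/\Phi_0(1,r)$ therefore sends $[1/n,n]$ into itself, and a fixed point gives $\xi$. Since $f$ is neither a constant nor a literal, $s(f)\ge2$. So $\Phi^2(1,1)\ge(2,2)$, and (\ref{eq:sandwich}) forces $\lambda\ge\sqrt2$.
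\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conv}]
Let $\alpha_k$ and $\beta_k$ be the larger and the smaller of the two ratios $(w_k)_z/\xi_z$. Then $\alpha_{k+1}\le\alpha_k$ and $\beta_{k+1}\ge\beta_k-\epsilon_k/\min_z\xi_z$. Both sequences are bounded, so they converge to positive limits $\alpha$ and $\beta$. The set $\Omega$ of limit points of $(w_k)$ is thus contained in $\{(\alpha\xi_0,\beta\xi_1),(\beta\xi_0,\alpha\xi_1)\}$.

As $w_{k+1}-T(w_k)\to0$, we have $T(\Omega)=\Omega$. So $T^2$ fixes each point of $\Omega$, and $w_{k+2}-w_k\to0$. A bounded sequence with finitely many limit points and steps tending to zero converges.
\end{proof}

\section{The behaviour of block sensitivity under uniform composition}\label{sec:uniform}

\subsection{Some simple claims}

The first two lemmas hold for every non-constant function. Each moves to a new input by flipping in advance the bits on which random blocks overlap. By a \emph{random block} at $x$ we mean one drawn from a normalized optimal fractional packing. It contains any given index with probability at most $1/C^*_x(f)$.

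\begin{lemma}\label{lem:two}
If $bs_z(f)\le2$ then $C^*_z(f)\le2$.
\end{lemma}
\begin{proof}
Suppose $f(x)=z$ and $p=1/C^*_x(f)<1/2$. Draw three independent random blocks $B_1,B_2,B_3$, and let $Y$ be the set of indices lying in at least two of them. An index lies in $Y$ with probability at most $3p^2-2p^3<p$. If $Y$ were always a block, its distribution would give a fractional packing of weight greater than $1/p$. So $f(x\oplus Y)=z$ for some outcome. The symmetric differences $B_j\triangle Y$ are then three disjoint blocks at $x\oplus Y$.
\end{proof}

\begin{lemma}\label{lem:oneside}
Let $b=bs_z(f)$ and $b'=bs_{1-z}(f)$. Then $C^*_z(f)\le2b^2\sqrt{b'}$.
\end{lemma}
\begin{proof}
Suppose $f(x)=z$ and $c=C^*_x(f)>2b^2\sqrt{b'}$. Draw independent random blocks $B_1,\dots,B_{b+1}$, and let $Y$ be the set of indices lying in at least two of them. If $\omega$ is an optimal fractional hitting set at $x$, then
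\[
\Pr[Y\text{ is a block}]\le\E\sum_{i\in Y}\omega_i\le c\binom{b+1}2c^{-2}<\frac12 .
\]
By (\ref{eq:nisan}) there is a witness $S_j$ at $x\oplus B_j$ of size at most $bb'$, depending only on $B_j$. The probability that $S_j$ meets $Y\setminus B_j$ for some $j$ is at most $(b+1)bb'\binom b2c^{-2}<1/8$.

For some outcome neither event occurs. Then $f(x\oplus Y)=z$, while $f(x\oplus(Y\cup B_j))=1-z$ for every $j$. The sets $B_j\setminus Y$ are $b+1$ disjoint blocks at $x\oplus Y$, a contradiction.
\end{proof}

The next lemma is randomized rounding \cite{RT87} followed by deletions.

\begin{lemma}\label{lem:round}
Let $\mc H$ have at most $n$ vertices, with integer capacities $w_i\ge M\ge1$. Suppose $t\ge\max(1,\nu(\mc H,w))$ and $\Delta\ge\max(1,\ln(nM/t))$. Then
\[
\nu^*(\mc H,w)\le t\exp\big(\Delta/M+3\sqrt{\Delta/M}\big).
\]
\end{lemma}
\begin{proof}
Put $\delta=\Delta/M$ and $a=\delta+\sqrt{2\delta}$. Then $a-1+e^{-a}\ge a^2/(2+a)\ge\delta$. Let $\pi$ be an optimal fractional packing. Independently for each edge $B$, take a Poisson number of copies with mean $e^{-a}\pi(B)$. The number $X_i$ of chosen edges through $i$ is Poisson with mean at most $e^{-a}w_i$, so
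\[
\E\max(X_i-w_i,0)\le\frac{\E\, e^{a(X_i-w_i)}}a\le\frac{e^{-w_i(a-1+e^{-a})}}a\le\frac{e^{-\Delta}}a\le\frac t{n\sqrt M}.
\]
Deleting one edge for each unit of excess leaves a packing. Hence $t\ge e^{-a}\nu^*(\mc H,w)-t/\sqrt M$. The claim follows because $1+M^{-1/2}\le e^{\sqrt\delta}$.
\end{proof}

\subsection{Proof of the upper bound in Theorem~\ref{thm:uniform}}

For a non-constant function $G$ put
\[
R(G)=\max_z\frac{C^*_z(G)}{bs_z(G)},\qquad M(G)=\min_zbs_z(G),\qquad N(G)=\max_zbs_z(G).
\]
We add one gate at a time. Let $F=g\circ G$, and write $R,M,N$ for the values at $G$. Lemma~\ref{lem:rec} gives $M(F)\ge M$. Apply Lemmas~\ref{lem:two} and~\ref{lem:oneside} on the side where $bs_z(G)=M$, and (\ref{eq:nisan}) on the other side. This gives
\begin{equation}\label{eq:R}
R\le2M\sqrt N,\qquad\text{and}\qquad R\le2\ \text{ if }M\le2 .
\end{equation}
Call $g$ \emph{unate} if it becomes monotone after some inputs are negated.

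\medskip\noindent\textbf{Unate gates.} Here $R(F)\le R$, by Nisan's argument for monotone functions \cite{Nis91}. Fix $z$, and orient each coordinate so that a forward flip never changes $g$ from $1-z$ to $z$. Starting at $x\in g^{-1}(z)$, make forward flips that preserve the value for as long as possible, ending at $y$. Let $U$ be the set of coordinates that can still be flipped forward. Then $U$ is a witness at $x$, and each $i\in U$ is sensitive at $y$ and has $y_i=x_i$. Now Lemma~\ref{lem:rec} and
\[
\sum_{i\in U}C^*_{x_i}(G)\le R\sum_{i\in U}bs_{y_i}(G)\le R\,bs_z(F)
\]
give the claim.

\medskip\noindent\textbf{Other gates.} Now $g$ has both an increasing and a decreasing edge in some direction $i$. Fix $z$, and choose $a$ with $bs_a(G)=N$. These two edges supply an input $x\in g^{-1}(z)$ with $x_i=a$ at which $i$ is sensitive, and an input $y\in g^{-1}(1-z)$ with $y_i=a$. Then $\{i\}$ and the set where $x$ and $y$ differ are disjoint blocks at $x$. Therefore
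\begin{equation}\label{eq:double}
t:=bs_z(F)\ge N+M\ge2M .
\end{equation}
By Lemma~\ref{lem:rec}, $C^*_z(F)\le R\,\nu^*(\mc H,w)$ for some hypergraph on at most $n$ vertices with capacities in $\{M,N\}$ and $\nu(\mc H,w)\le t$.

If $M\le2$, then Lemma~\ref{lem:sqrt}, (\ref{eq:R}) and $|w|\le nt$ give $R(F)\le4\sqrt n$.

If $M\ge3$, put $u=\max(0,\ln(n/R^2))$, so that $R=e^{-u/2}\max(R,\sqrt n)$. By (\ref{eq:R}) and (\ref{eq:double}), $nM/t\le4nM^3/R^2$. So Lemma~\ref{lem:round} applies with $\Delta=u+\ln(4M^3)$. Since
\[
-\frac u2+\frac uM+3\sqrt{\frac uM}\le-\frac u6+3\sqrt{\frac uM}\le\frac{27}{2M},
\]
we obtain $R(F)\le\max(R,\sqrt n)\exp(O(M^{-1/3}))$.

\medskip
In both cases a gate that is not unate multiplies $\max(R,\sqrt n)$ by at most $\exp(O(M^{-1/3}))$. By (\ref{eq:double}), the $j$th such gate from the bottom has $M\ge2^{j-1}$, so the product of these factors is bounded. A single variable has $R=1$, and the bound follows.\qed

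\subsection{Proof of Theorem~\ref{thm:iterated} for block sensitivity}

If $f$ is unate, the argument above gives $bs_z(f^{(k)})=C^*_z(f^{(k)})$, and we are done. Otherwise let $\Phi,\xi,\lambda$ be as in Section~\ref{sec:iterated} for $m=C^*$, and let $v_k=(bs_0(f^{(k)}),bs_1(f^{(k)}))$. Theorem~\ref{thm:uniform} and (\ref{eq:sandwich}) give
\[
\Omega(n^{-1/2})\lambda^k\xi\le v_k\le n\lambda^k\xi .
\]
A basic optimal fractional packing on $n$ vertices has at most $n$ edges of nonzero weight. Rounding it down shows that $\Phi(v_k)-(n,n)\le v_{k+1}\le\Phi(v_k)$. Since $\lambda>1$, Lemma~\ref{lem:conv} applies to $w_k=v_k/\lambda^k$ with $T=\Phi/\lambda$ and $\epsilon_k=n\lambda^{-k-1}$.\qed

\section{The behaviour of block sensitivity under arbitrary composition}\label{sec:general}

\subsection{Analysing a single gate}

Throughout this section, formulas are read-once and have fan-in at most $n$. For Theorem~\ref{thm:main} we may assume that $n$ exceeds a large absolute constant. Put
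\[
\Lambda=10^5n^{3/4},\qquad\psi(\gamma)=\gamma+\gamma^{11/12}.
\]
The upper bound follows from a stronger statement, whose concave term pays for the rounding losses.

\begin{proposition}\label{prop:psi}
Every formula $F$ satisfies $bs_z(F)\ge\psi(C^*_z(F)/\Lambda)$ for $z=0,1$.
\end{proposition}

We first fix notation. Let $F=g(F_1,F_2,\dots)$, fix $z$, and let $x\in g^{-1}(z)$ attain the maximum for $C^*_z(F)$ in Lemma~\ref{lem:rec}. ``Block'' will mean a block of $g$ at $x$. Put
\[
b_i=bs_{x_i}(F_i),\qquad b'_i=bs_{1-x_i}(F_i),\qquad c_i=C^*_{x_i}(F_i).
\]
Then $c_i\le b_ib'_i$ by (\ref{eq:nisan}). Our lower bounds on $bs_z(F)$ all come from the following consequence of Lemma~\ref{lem:rec}.

\begin{observation}\label{obs}
Let $Y$ be a set of indices that is not a block, and let $B_1,\dots,B_r$ be blocks, with repetition allowed. Suppose each $i\notin Y$ lies in at most $b_i$ of them, and each $i\in Y$ is missing from at most $b'_i$ of them. Then $bs_z(F)\ge r$.
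\end{observation}

Indeed, the sets $B_j\triangle Y$ form a packing at $x\oplus Y$. We also need two lemmas, proved in the next subsection. The first controls formulas of small block sensitivity. The second says that a random sample rarely overloads a child, and it is the source of the exponent $3/4$.

\begin{lemma}\label{lem:cubic}
Every formula $F$ satisfies $C^*_z(F)\le2\sqrt n\,bs_z(F)^3$.
\end{lemma}

\begin{lemma}\label{lem:tail}
Let $G$ be a formula, let $b=bs_z(G)$, and let $0\le\ell\le C^*_z(G)/\Lambda$ satisfy $b\ge\psi(\ell)$. Let $X$ be binomial with $\E X\le4\ell$. If $\ell>n^{1/20}$, assume also that $\E X\le\ell+0.95\,\ell^{11/12}$. Then $\Pr[X>b]\le1/(3n)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:psi}]
We use induction on the formula. Put $\gamma=C^*_z(F)/\Lambda$. If $\gamma\le n^{1/8}$, then Lemma~\ref{lem:cubic} gives
\[
bs_z(F)\ge2\gamma^{1/3}n^{1/12}\ge\psi(\gamma).
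\]
This covers single variables. So assume $\gamma>n^{1/8}$, and put $t=\lceil\psi(\gamma)\rceil$ and $\rho=\psi(\gamma)/\gamma=1+\gamma^{-1/12}$. Note that $\rho\le2$ and $t\le2\gamma$. We show that $bs_z(F)\ge t$.

Let $\pi$ be an optimal fractional packing for the capacities $c_i$, divided by $\Lambda$, so that its total weight is $\gamma$. Let $\ell_i$ be the weight of the blocks containing $i$, and let $\mu_i=\gamma-\ell_i$ be the weight of those missing $i$. Since $\ell_i\le c_i/\Lambda$, induction gives
\[
b_i\ge\psi(\ell_i)\ge\rho\ell_i .
\]
Call $i$ \emph{light} if $\ell_i\le\gamma/2$, and \emph{heavy} otherwise. For light $i$,
\begin{equation}\label{eq:light}
\rho\ell_i\le\ell_i+2^{-1/12}\ell_i^{11/12}\le\ell_i+0.944\,\ell_i^{11/12}.
\end{equation}
For heavy $i$ and $j$ we have $b_i+b_j\ge2\psi(\gamma/2)\ge\psi(\gamma)$, and so
\begin{equation}\label{eq:heavy}
b_i+b_j\ge t .
\end{equation}

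Let $P$ be the set of heavy $i$ with $\mu_i<\sqrt n$ and $b_i<t$. For these indices too few sampled blocks will miss $i$ for concentration to help, so we try to flip them in advance. This is affordable because
\begin{equation}\label{eq:back}
b'_i\ge c_i/b_i\ge\Lambda\ell_i/t\ge\Lambda/4\ge8\sqrt n\qquad(i\in P).
\end{equation}
Let $Y$ be maximal among the subsets of $P$ that are not blocks. Then $Y\cup\{j\}$ is a block for each $j\in P\setminus Y$. In each case below we verify the hypotheses of Observation~\ref{obs} for this $Y$.

\medskip\noindent\textbf{Case 1: $P\setminus Y$ contains distinct $i,j$.} Take $b_i$ copies of $Y\cup\{i\}$ and $b_j$ copies of $Y\cup\{j\}$. By (\ref{eq:heavy}) these are at least $t$ blocks.

\medskip\noindent\textbf{Case 2: $P\setminus Y=\{j\}$.} Put $r=t-b_j$. Then
\[
1\le r<\rho\gamma+1-\rho\ell_j=\rho\mu_j+1,
\]
and in particular $\mu_j>0$. Take $b_j$ copies of $Y\cup\{j\}$, together with $r$ independent blocks drawn in proportion to $\pi$ from those missing $j$.

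An index in $Y$ is missed at most $r\le2\sqrt n+1$ times, which (\ref{eq:back}) allows. The index $j$ is used exactly $b_j$ times. Any other heavy index $i\notin Y$ is used at most $r\le b_i$ times, by (\ref{eq:heavy}).

If $r=1$, no light index can be overloaded. If $r\ge2$, then $r\le2(r-1)\le4\mu_j$. The number of uses of a light index $i$ is binomial with mean at most $r\min(1,\ell_i/\mu_j)$, which is at most $4\ell_i$ and at most $\rho\ell_i+1$. By (\ref{eq:light}) and Lemma~\ref{lem:tail}, with probability at least $2/3$ no light index is overloaded.

\medskip\noindent\textbf{Case 3: $Y=P$.} Let $Q$ be the set of heavy $i$ with $\mu_i\ge\sqrt n$. We slightly favour the blocks that miss members of $Q$. Define
\[
\eta(B)=\max\{\mu_i^{-1/3}:i\in Q\setminus B\},
\]
with $\eta(B)=0$ if $Q\subseteq B$. Put $\epsilon=2n^{-1/24}$. We claim that every family $\mc E$ of blocks of total weight $y>0$ satisfies
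\begin{equation}\label{eq:extra}
\sum_{B\in\mc E}\pi(B)\eta(B)\le\epsilon\,y^{11/12}.
\end{equation}
The sum is at most $yn^{-1/6}$, since $\eta\le n^{-1/6}$. Also, for any $\theta>0$, the indices with $\mu_i>\theta$ contribute at most $y\theta^{-1/3}$ in total, and each other index of $Q$ contributes at most $\mu_i^{2/3}\le\theta^{2/3}$. Taking $\theta=y/n$ bounds the sum by $2n^{1/3}y^{2/3}$. The geometric mean of these two bounds, with weights $3/4$ and $1/4$, gives (\ref{eq:extra}).

Let $Z=\sum_B\pi(B)(1+\eta(B))$. Draw $t$ independent blocks, choosing $B$ with probability $\pi(B)(1+\eta(B))/Z$. By (\ref{eq:extra}) we have $\gamma\le Z\le\gamma+\epsilon\gamma^{11/12}$, so
\begin{equation}\label{eq:rate}
1+(1-2\epsilon)\gamma^{-1/12}\le\frac tZ\le\min\Big(2,\ \rho+\frac1\gamma\Big).
\end{equation}
We check that each index violates its constraint with probability at most $1/(3n)$.
\begin{itemize}
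\item Let $i$ be light. By (\ref{eq:extra}) and (\ref{eq:rate}), its expected number of uses is at most $4\ell_i$ and at most $\rho\ell_i+1+2\epsilon\ell_i^{11/12}$. So (\ref{eq:light}) and Lemma~\ref{lem:tail} apply.

\item Let $i\in P$. The expected number of blocks missing $i$ is at most $4\mu_i\le4\sqrt n$. By (\ref{eq:back}), this number exceeds $b'_i$ with probability $e^{-\Omega(\sqrt n)}$.

\item Let $i\in Q$ and write $\mu=\mu_i$. We need at least $t-b_i$ of the blocks to miss $i$. The function $\gamma^{11/12}-(\gamma-\mu)^{11/12}$ is convex in $\mu$, so on $[0,\gamma/2]$ it is at most $(2-2^{1/12})\mu\gamma^{-1/12}$. Hence
\[
t-b_i\le1+\psi(\gamma)-\psi(\gamma-\mu)\le1+\mu+0.95\,\mu\gamma^{-1/12}.
\]
Every block missing $i$ has $\eta(B)\ge\mu^{-1/3}$. By (\ref{eq:rate}), the expected number of sampled blocks missing $i$ is therefore at least
\[
\mu+(1-2\epsilon)\mu\gamma^{-1/12}+\mu^{2/3}\ge t-b_i+\mu^{2/3}-1 .
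\]
It is also at most $4\mu$. So the failure probability is $e^{-\Omega(\mu^{1/3})}\le e^{-\Omega(n^{1/6})}$.

\item Every remaining index has $b_i\ge t$ and cannot be overloaded.
\end{itemize}
Thus some outcome satisfies all the constraints, and $bs_z(F)\ge t$.
\end{proof}

\subsection{Filling in the details}

\begin{proof}[Proof of Lemma~\ref{lem:cubic}]
We use induction, the case of a variable being trivial. Keep the notation $g,x,b_i,b'_i,c_i$, and now let $t=bs_z(F)$. Put
\[
S=\{i:b'_i>t\},\qquad T=\{i\notin S:b_i\le t\}.
\]
Adding an index $i\in S$ to a block $B$ always gives a block. Otherwise Observation~\ref{obs}, applied to $B\cup\{i\}$ and $b'_i$ copies of $B$, would give $t\ge b'_i$.

Let $Y$ be maximal among the subsets of $S$ that are not blocks. Put $U=S\setminus Y$ and $t'=t-\sum_{i\in U}b_i$. Suppose that $B_1,\dots,B_r$ are blocks avoiding $U$, that $0\le r\le t+1$, and that the sets $B_j\cap T$ are pairwise disjoint. Consider the blocks $B_j\cup Y$, together with $b_i$ copies of the block $Y\cup\{i\}$ for each $i\in U$. They satisfy the hypotheses of Observation~\ref{obs}, because indices outside $S\cup T$ have $b_i\ge t+1$. Hence $r\le t'$.

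It follows that $t'\ge0$, that every block avoiding $U$ meets $T$, and that the hypergraph
\[
\mc H=\{B\cap T:B\text{ is a block avoiding }U\}
\]
has $\nu(\mc H)\le t'$. By Lemma~\ref{lem:sqrt}, $\mc H$ has a fractional hitting set of weight at most $2\sqrt{nt'}\le2\sqrt n\,t'$. Adding weight $1$ on $U$ gives a fractional hitting set for all blocks. For $i\in T$ we have $c_i\le b_ib'_i\le t^2$. So by Lemma~\ref{lem:rec} and induction,
\[
C^*_z(F)\le\sum_{i\in U}2\sqrt n\,b_i^3+2\sqrt n\,t^2t'\le2\sqrt n\big(t^2(t-t')+t^2t'\big)=2\sqrt n\,t^3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
If $\ell>n^{1/20}$, then $b-\E X\ge0.05\,\ell^{11/12}$, so $\Pr[X>b]\le e^{-\Omega(\ell^{5/6})}=o(1/n)$. Now let $\ell\le n^{1/20}$. Lemma~\ref{lem:cubic} gives $\ell\le2\cdot10^{-5}\,b^3n^{-1/4}$. There are three ranges of $b$.
\begin{itemize}
\item If $b\le2$, then $\ell\le2/\Lambda$ by Lemma~\ref{lem:two}. So $\Pr[X\ge2]\le(4\ell)^2=O(n^{-3/2})$.
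\item If $3\le b\le19$, then $4\ell\le n^{-1/4}$. So $\Pr[X\ge4]\le1/(24n)$.
\item If $b\ge20$, then $\ell/b\le\ell^{2/3}n^{-1/12}\le n^{-1/20}$. So $\Pr[X\ge b+1]\le(4en^{-1/20})^{21}=o(1/n)$.\qedhere
\end{itemize}
\end{proof}

\section{Separating examples}\label{sec:examples}

We may assume that $n$ is large. The first two constructions use the \emph{star function} $h_q$, due to Tal and presented in \cite{GSS16}. Its variables are the edges of the complete graph on $q\ge6$ vertices, and it accepts exactly the $q$ spanning stars. It satisfies
\begin{equation}\label{eq:star}
bs_0(h_q)\le3,\qquad C^*_0(h_q)\ge q/2,\qquad bs_1(h_q)\le\binom q2 .
\end{equation}
For the first bound, note that among any four stars some edge lies in exactly two. Whatever the input, two of the four corresponding blocks flip that edge. For the second, give each star weight $1/2$ at the empty graph.

Take $q$ maximal with $\binom q2\le n$. Then $\OR_n\circ h_q$ has $bs\le3n$ and $C^*\ge nq/2$. This is the example of \cite{GSS16}, and it shows that Theorem~\ref{thm:uniform} is tight.

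\subsection{A chain with ratio $n^{3/4}$}

We now prove the lower bound in Theorem~\ref{thm:main}. Keep $q=\Theta(n^{1/2})$ as above, and let $r=\Theta(n^{1/4})$ be maximal with $\binom r4+1\le n$. The gate $g(u,y)$ has one input $u$, and one input $y_E$ for each $4$-subset $E$ of $[r]$. For $a\in[r]$, let $\sigma_a$ be the indicator vector of the sets $E$ containing $a$. Define
\[
g(u,y)=1\quad\text{if and only if}\quad (u=1\text{ and }y=0)\ \text{ or }\ y\in\{\sigma_1,\dots,\sigma_r\}.
\]
Let $H_0$ be a variable, and let $H_{j+1}=g(H_j,h_q,\dots,h_q)$, with $H_j$ in the place of $u$.

At the zero input of $g$, give weight $C^*_0(H_j)$ to the block $\{u\}$ and weight $q/8$ to each $\sigma_a$. Each $E$ lies in four of the $\sigma_a$, so Lemma~\ref{lem:rec} and (\ref{eq:star}) give
\[
C^*_0(H_{j+1})\ge C^*_0(H_j)+rq/8 .
\]

Next we show that
\begin{equation}\label{eq:chain}
bs_0(H_{j+1})\le\max\big(bs_0(H_j)+3,\ 5n\big).
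\end{equation}
Consider a packing at an input $(u,y)$ with $g(u,y)=0$. The coordinate $y_E$ has capacity at most $3$ if it is $0$, and at most $n$ if it is $1$. A block has \emph{type} $a\in[r]$ if it turns $y$ into $\sigma_a$, and type $0$ if it turns $y$ into $0$.

Suppose $y=0$, so that $u=0$. Blocks of type $0$ flip $u$, so there are at most $bs_0(H_j)$ of them. Any four blocks of nonzero type flip a common coordinate $y_E$, so there are at most three of those.

Suppose $y\ne0$. Blocks of the same type flip a common coordinate of $y$, so each type occurs at most $n$ times. If at most three blocks have nonzero type, the packing has size at most $n+3$. Otherwise choose four such blocks and a set $E$ containing their types. They cannot all flip $y_E$ from $0$, so $y_E=1$. Every block whose type is not in $E$ then flips $y_E$, so there are at most $n$ of these. The packing has size at most $5n$, which proves (\ref{eq:chain}).

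Therefore $bs_0(H_n)\le8n$ and $C^*_0(H_n)\ge nrq/8$. Let $F$ be the OR of $T=bs_1(H_n)$ copies of $H_n$, written with binary gates. Then $bs(F)\le8nT$ and $C^*(F)\ge Tnrq/8$, so
\[
C^*(F)\ge\frac{rq}{64}\,bs(F)=\Omega(n^{3/4})\,bs(F).
\]
This completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{A gap that survives iteration}

\begin{proposition}
Let $q\ge6$ and $f=\OR_q\circ h_q$, a function of $n\le q^3$ variables. For every $k\ge2$,
\[
C^*(f^{(k)})\ge\frac q{16}\,bs(f^{(k)})\ge\frac{n^{1/3}}{16}\,bs(f^{(k)}).
\]
\end{proposition}
\begin{proof}
By (\ref{eq:star}), $bs_0(f)\le3q\le q^2/2$, $bs_1(f)\le q^2/2$ and $C^*_0(f)\ge q^2/2$. We apply Lemma~\ref{lem:rec} to $h_q\circ f$.

At the empty graph the total capacity is at most $3q\binom q2$ and each block has $q-1$ edges. So a packing has size at most $3q^2/2$. At a rejected graph with an edge $\{a,b\}$, every block either flips this edge or leads to the star at $a$ or at $b$. So a packing again has size at most $3q^2/2$. At a star the total capacity is at most $2q^3$. Since $f^{(2)}=\OR_q\circ(h_q\circ f)$, we get $bs(f^{(2)})\le2q^3$.

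On the other hand, the zero input of $f$ gives $C^*_0(f^{(2)})\ge q^4/4$. Every non-edge of a star is sensitive, so $C^*_1(f^{(2)})\ge\binom{q-1}2q^2/2\ge q^4/8$. Applying Lemma~\ref{lem:rec} to $f^{(k-2)}\circ f^{(2)}$ gives
\[
bs(f^{(k)})\le2q^3\,C^*(f^{(k-2)}),\qquad C^*(f^{(k)})\ge\frac{q^4}8\,C^*(f^{(k-2)}),
\]
where $f^{(0)}$ is a single variable.
\end{proof}

\subsection{The constants in Theorem~\ref{thm:iterated}}

The dependence on parity is needed. For the NAND of $n$ bits, $m(f^{(k)})/\lambda^k$ alternates between $1$ and $\sqrt n$.

The upper bound $n$ is optimal up to a constant factor. Let $f$ be the conjunction of $\OR_a$, of $a-1$ further variables, and of $a$ further negated variables, so that $n=3a-1$. All four measures obey the recurrence $\Phi(u)=(\max(au_0,u_1),\,au_0+au_1)$. Its eigenvector is $(1/\lambda,1)$, where $\lambda=a+a/\lambda\le a+1$. Since $\Phi^k(1,1)\ge a^k(1,k+1)$, taking $k=a$ gives $m(f^{(a)})\ge(a+1)\lambda^a/e$.

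\end{document}
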